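# On the (−1)-Curves Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that the (−1)-curves conjecture for $n\ge 10$ very general points of $\mathbf P^2$ is equivalent to the special case in which two multiplicities are in any one prescribed positive irrational ratio. For each $n$ it is also equivalent to its restriction to a suitable four-dimensional space of divisor classes. For $n=10$ we give such spaces explicitly, and we show that a weighted form of Nagata's inequality along a single circle of weights suffices.

## 1. Introduction

Fix an uncountable algebraically closed field, and let $X_n$ be the blow up of $\mathbf P^2$ at $n\ge10$ very general points $p_1,\ldots,p_n$. Nagata [N1] conjectured that a curve of degree $d$ with multiplicity at least $m$ at each $p_i$ has $d>m\sqrt n$. Harbourne [H2] obtained bounds close to this by constructing nef classes on special blow ups. The conjecture was recently proved by OpenAI [O] over the complex numbers (see also [T]), and by Ito [I] in every characteristic.

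Nagata's inequality concerns a single ray of square zero. The Segre–Harbourne–Gimigliano–Hirschowitz (SHGH) conjecture (see [H1, Hi]) predicts the whole nef cone, through its consequence the *(−1)-curves conjecture*:

$(C_n)$ *Every integral curve of negative self-intersection on $X_n$ is a $(-1)$-curve.*

This is open for each $n\ge10$. For $n=10$ it asserts that a nine-dimensional family of rays of square zero is nef (Lemma 2.1). De Fernex [dF] proved nefness on the boundary of this family, and Ciliberto, Miranda and Roé [CMR] derived from this families of nef rays for larger $n$. Nagata's ray lies in the interior of the family, as does a ray shown to be nef by Laface and Ugaglia [LU].

We do not prove $(C_n)$. What we prove is that very thin special cases of it imply all the others. Write real divisor classes as $D=de_0-m_1e_1-\cdots-m_ne_n$. Call $D$ *null* if $D^2=0$ and $d>0$. Call a null class *obstructed* if it has negative intersection with an integral curve other than a $(-1)$-curve. Then $(C_n)$ says that no null class is obstructed.

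**Theorem 1.1:** *Let $n\ge10$.*

*(a) Let $\alpha>0$ be irrational. Then $(C_n)$ holds if and only if no null class with $m_9=\alpha m_{10}$ is obstructed.*

*(b) Let $n=8k+2$. Let $x=(x_1,\ldots,x_8)$ have real entries that are linearly independent over the real algebraic numbers, with $(\sum x_i)^2>7\sum x_i^2$. Then $(C_n)$ holds if and only if no null class with multiplicities $(m_1,m_2,\mu_1x,\ldots,\mu_kx)$ is obstructed.*

*(c) There is a four-dimensional space of real classes, containing the canonical class, such that $(C_n)$ holds if and only if no null class in this space is obstructed.*

In (b), $x$ can be as close to $(1,\ldots,1)$ as we like. The space in (c) is not explicit.

The proof rests on the fact that the Weyl group of ten points is a lattice in ${\rm O}(1,9)$, so that Ratner's theorem [R] applies. De Fernex [dF] already used Cremona transformations to study the boundary of the family above. The idea of transporting positivity by homogeneous dynamics comes from hyperkähler geometry, where it is used by Amerik–Verbitsky [AV] and Entov–Verbitsky [EV].

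We prove Theorem 1.1 in Section 3. In Section 4 we explain why the argument needs an irrationality hypothesis. In Section 5 we deduce that:

- $(C_{10})$ follows from a weighted Nagata inequality along one circle of weights; and
- $(C_n)$ follows from the SHGH conjecture for those systems in which $m_9/m_{10}$ runs through a given sequence with a positive irrational limit.

## 2. Background

We take the affine coordinates of the $p_i$ to be algebraically independent over the prime field. The class $e_0$ of a line and the exceptional classes $e_1,\ldots,e_n$ form an orthogonal basis of $N_n={\rm Pic}(X_n)\otimes\mathbf R$, with $e_0^2=1$ and $e_i^2=-1$ for $i>0$. The canonical class is $K_n=-3e_0+e_1+\cdots+e_n$.

The *forward cone* $\{D: D^2\ge0,\ D\cdot e_0\ge0\}$ is self-dual and is spanned by the null classes. Thus a curve meets some null class negatively exactly when its self-intersection is negative. This justifies the reformulation of $(C_n)$ in Section 1.

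The Weyl group $W_n$ is generated by the reflections in $e_0-e_1-e_2-e_3$ and in the classes $e_i-e_{i+1}$, $1\le i<n$. It fixes $K_n$ and preserves the forward cone. By [N2] it permutes the classes of integral curves on $X_n$. Hence *the obstructed classes form an open $W_n$-invariant subset of the set of null classes.*

We regard $N_{10}$ as a subspace of $N_n$. Put $K=K_{10}$, so that $K^2=-1$, and let $V$ be the orthogonal complement of $K$ in $N_{10}$. It has signature $(1,9)$, and its integral points form the lattice $E_{10}$. The group $W_{10}$ is the group of all isometries of this lattice that preserve the forward cone (see [CD]). So, with $G={\rm SO}(V)^0$, the group $\Gamma=W_{10}\cap G$ is a lattice in $G$. We let $G$ act on $N_n$ by fixing $K$ and $e_{11},\ldots,e_n$.

Let $Q$ be the set of null classes $D\in N_{10}$ with $K\cdot D=1$. These are the classes $v-K$, where $v\in V$ is a forward class with $v^2=1$. Thus $Q$ is a copy of hyperbolic $9$-space.

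**Lemma 2.1:** *$(C_{10})$ holds if and only if every class in $Q$ is nef.*

**Proof:** Let $D=v-K\in Q$. If $E$ is a $(-1)$-curve, then $f=E-K$ is a null class in $V$, so $D\cdot E=D\cdot f+1>0$. Hence $(C_{10})$ implies that $D$ is nef.

Conversely, let $C$ be an integral curve with $C^2<0$ that is not a $(-1)$-curve. By adjunction, $s=K\cdot C\ge0$. Write $C=y-sK$ with $y\in V$. Then $y^2<s^2$ and $D\cdot C=v\cdot y-s$. If $y$ is in the forward cone, the infimum of $v\cdot y$ over $Q$ is $\sqrt{y^2}<s$. Otherwise $v\cdot y$ takes negative values. In either case $D\cdot C<0$ for some $D\in Q$. ◇

We will use the following published results.

**(R)** ([R, Theorems A and B].) Let $u(t)$ be a unipotent one-parameter subgroup of $G$. There is a closed connected subgroup $L\subset G$ containing it such that $\Gamma\cap L$ is a lattice in $L$ and the orbit $\Gamma u(t)$, $t\ge0$, is uniformly distributed in $(\Gamma\cap L)\backslash L\subset\Gamma\backslash G$.

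**(DO)** ([DO].) A connected Lie subgroup of ${\rm SO}(1,r)$ that acts irreducibly on $\mathbf R^{1,r}$ is equal to ${\rm SO}(1,r)^0$.

**(F)** ([W], with [Su] for finiteness of the measure.) Let $\Delta\subset{\rm SO}(1,r)^0$ be a torsion-free, Zariski dense, geometrically finite discrete subgroup. Then the frame flow on $\Delta\backslash{\rm SO}(1,r)^0$ is mixing for the Bowen–Margulis–Sullivan measure. In particular it has a dense orbit in the support of that measure, which is the set of frames whose geodesic has both ends in the limit set of $\Delta$.

## 3. The Main Result

Call a subspace of $V$ *special* if it is a hyperplane defined over $\mathbf Q$, or a five-dimensional subspace defined over a real quadratic field. There are countably many special subspaces. Call a null class $\xi\in V$ *generic* if it lies in none of them.

Given a null class $\xi\in V$ and a class $\eta\in V$ with $\xi\cdot\eta=0$ and $\eta^2=-1$, define
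$$\nu(D)=(D\cdot\xi)\eta-(D\cdot\eta)\xi .$$
Then $\nu\in\mathfrak{so}(V)$, $\nu^2(D)=(D\cdot\xi)\xi$ and $\nu^3=0$. So $u(t)=\exp(t\nu)$ is a unipotent one-parameter subgroup of $G$, given by
$$u(t)D=D+t\big((D\cdot\xi)\eta-(D\cdot\eta)\xi\big)+\tfrac12t^2(D\cdot\xi)\xi. \tag{1}$$

**Lemma 3.1:** *If $\xi$ is generic, then the only Lie subalgebra of $\mathfrak{so}(V)$ that is defined over $\mathbf Q$ and contains $\nu$ is $\mathfrak{so}(V)$.*

**Proof:** Let $\mathfrak h$ be such a subalgebra. Let $P\subset V_{\mathbf C}$ be the smallest $\mathfrak h$-invariant subspace containing $\xi$. It is defined over $\mathbf R$.

By the formula for $\nu^2$, an invariant subspace $S$ either contains $\xi$ or is orthogonal to $\xi$. Since $S^\perp$ is also invariant, we obtain:

$(*)$ every invariant subspace contains $P$ or is orthogonal to $P$.

As $\mathfrak h$ is defined over $\mathbf Q$, the conjugates of $P$ under ${\rm Aut}(\mathbf C)$ are invariant. They all have the same dimension, so by $(*)$ distinct conjugates are orthogonal. Their sum is defined over $\mathbf Q$ and contains $\xi$, so it is $V_{\mathbf C}$. It follows that each conjugate is nondegenerate and that the sum is direct. If there are $k$ conjugates, then $k\dim P=10$.

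Since $P$ is nondegenerate, it contains some $y$ with $y\cdot\xi\ne0$. Applying $\nu$ shows that it contains $\eta$. The vectors $y,\eta,\xi$ are independent, so $\dim P\ge3$, and hence $k\le2$.

If $k=2$, then $P$ has dimension five and is defined over a quadratic field. This field is real because $P$ is defined over $\mathbf R$, which contradicts the genericity of $\xi$. So $P=V_{\mathbf C}$. By $(*)$, $\mathfrak h$ acts irreducibly, and (DO) gives the result. ◇

The next argument is the standard way of identifying the group in Ratner's theorem; compare [Sh].

**Proposition 3.2:** *If $\xi$ is generic, then $\Gamma u(t)$, $t\ge0$, is uniformly distributed in $\Gamma\backslash G$.*

**Proof:** Let $L$ be as in (R), and put $\Delta=\Gamma\cap L$. We must show that $L=G$. The Zariski closure $H$ of $\Delta$ is defined over $\mathbf Q$, since $\Delta$ consists of rational matrices. By Chevalley's theorem, $H$ is the stabilizer of a line $\ell$ in a real algebraic representation $R$ of ${\rm SO}(V)$.

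The map $\Delta g\mapsto g^{-1}\ell$ carries the invariant probability measure on $\Delta\backslash L$ to an $L$-invariant probability measure on $\mathbf P(R)$ whose support contains $\ell$. Since $u(t)$ acts unipotently, each of its orbits in $\mathbf P(R)$ converges to a fixed point. By Poincaré recurrence, the support consists of fixed points. Hence $u(t)\in H$ for all $t$.

By Lemma 3.1, $H$ has Lie algebra $\mathfrak{so}(V)$. The Lie algebra of $L$ is normalized by $\Delta$, and hence by $H$. It is therefore a nonzero ideal of the simple Lie algebra $\mathfrak{so}(V)$, so $L=G$. ◇

Call a real subspace $T\subset N_{10}$ *admissible* if:

- $T$ is not contained in $V$;
- $T\cap V$ is nondegenerate of signature $(1,r)$ with $r\ge2$; and
- $T\cap V$ lies in no special subspace.

**Proposition 3.3:** *Let $T$ be admissible, and let $D\in N_n$ be an obstructed null class. Write $D=D'+\tau$ with $D'\in N_{10}$ and $\tau\in\langle e_{11},\ldots,e_n\rangle$. Then there is an obstructed null class $D''+\tau$ with $D''\in T$.*

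**Proof:** Put $a=(D')^2=-\tau^2\ge0$ and $c=K\cdot D'$. If $a=c=0$, then $\tau=0$, and by openness we may move $D$ slightly among the null classes of $N_{10}$ so that $c\ne0$. Thus we may assume that $a+c^2>0$.

Let $Y$ be the set of forward classes $B\in N_{10}$ with $B^2=a$ and $K\cdot B=c$. For $B\in Y$, the class $v=B+cK$ lies in $V$ and satisfies $v^2=v\cdot B=a+c^2>0$. So $B\mapsto v$ identifies $Y$ with the forward sheet of a hyperboloid in $V$. In particular $G$ acts transitively on $Y$.

We check that $T$ meets $Y$. Choose $z\in T$ orthogonal to $T\cap V$ with $K\cdot z=c$. Then $z^2\le0$, with equality only if $c=0$, so $a-z^2>0$. Choose a forward class $y\in T\cap V$ with $y^2=a-z^2$. Then $B_0=y+z$ has square $a$ and meets $y$ positively, so $B_0\in T\cap Y$.

Since $r\ge2$, the null classes of $T\cap V$ are not covered by countably many proper subspaces of $T\cap V$. We can therefore choose a generic null class $\xi\in T\cap V$. We can also choose $\eta\in T\cap V$ with $\xi\cdot\eta=0$ and $\eta^2=-1$. By (1), $u(t)B_0\in T$ for all $t$.

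The set of $g\in G$ such that $gB_0+\tau$ is obstructed is open and left $\Gamma$-invariant. It is nonempty because $D'\in Y$. By Proposition 3.2 it contains some $u(t)$, and we take $D''=u(t)B_0$. ◇

**Proof of Theorem 1.1:** In each part it suffices to start from an obstructed null class and produce one of the stated form.

(a) Let $T\subset N_{10}$ be the hyperplane $m_9=\alpha m_{10}$. It contains $e_0$, so it is not contained in $V$. The classes $f_i=e_i-K$ lie in $V$, and $f_9^2=f_{10}^2=0$, $f_9\cdot f_{10}=1$. Now $T\cap V$ is the orthogonal complement in $V$ of $f_9-\alpha f_{10}$, which has square $-2\alpha<0$. So $T\cap V$ has signature $(1,8)$. It is not defined over $\mathbf Q$, since $\alpha$ is irrational. Thus $T$ is admissible, and Proposition 3.3 applies.

(b) Let $T=\langle e_0,e_1,e_2,\sum x_ie_{i+2}\rangle$, which has signature $(1,3)$ and is not contained in $V$. The orthogonal projection of $K$ to $T$ has square $7-(\sum x_i)^2/\sum x_i^2<0$. So $T\cap V$ has signature $(1,2)$.

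Suppose that a linear form $\phi$ on $N_{10}$ with real algebraic coefficients vanishes on $T\cap V$. Then there is a constant $b$ such that $\phi(B)=b\,K\cdot B$ for all $B\in T$. Taking $B=e_0$ shows that $b$ is algebraic. The form $\phi(B)-b\,K\cdot B$ now has algebraic coefficients and vanishes on $T$, so it is zero by the independence of the $x_i$. Hence $\phi$ vanishes on $V$, and $T$ is admissible.

Now apply Proposition 3.3 $k$ times. At the $j$th step, let the ten distinguished points be $p_1$, $p_2$ and $p_{8j-5},\ldots,p_{8j+2}$. This step makes the $j$th block of eight multiplicities a multiple of $x$ and leaves the other blocks unchanged.

(c) The space $V_n=K_n^\perp$ has signature $(1,n-1)$. The group $W_n$ acts on it by the geometric representation of the Coxeter group $E_n$. This action has a fundamental polyhedron with finitely many sides, so it is geometrically finite. It is Zariski dense in ${\rm O}(V_n)$, as holds for every irreducible Coxeter group whose form is nondegenerate and indefinite [BH]. So (F) applies to a torsion-free subgroup $\Delta\subset{\rm SO}(V_n)^0$ of finite index in $W_n$.

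Let $\Omega$ be the set of oriented orthonormal frames $(v,\eta_1,\ldots,\eta_{n-1})$ of $V_n$, with $v$ forward and $v^2=1$, such that the rays of $v\pm\eta_1$ lie in the limit set. Choose a frame whose orbit under the frame flow is dense in $\Delta\backslash\Omega$, and put $P=\langle v,\eta_1,\eta_2\rangle$. The flow moves only $v$ and $\eta_1$, within their span, so it preserves $P$. We claim that $P+\mathbf RK_n$ has the required property.

Let $D$ be an obstructed null class. By openness we may assume that $D=y+bK_n$ with $y\in V_n$ and $b\ne0$. Then $y$ is forward and $y^2>0$. Starting from any frame in $\Omega$ and rotating its last $n-2$ vectors, we obtain a frame in $\Omega$ whose first three vectors span a space containing $y$.

By density there are $\gamma_j\in\Delta$ and $y_j\in P$ with $\gamma_jy_j\to y$. After rescaling we may assume that $y_j^2=y^2$. Then $\gamma_j(y_j+bK_n)\to D$, so $y_j+bK_n$ is an obstructed null class for large $j$. ◇

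## 4. Comparisons

Special cases of the SHGH conjecture are usually defined by rational conditions, such as the equality of several multiplicities. Proposition 3.3 works because the $W_{10}$-translates of $T\cap Q$ are dense in $Q$ when $T$ is admissible. For rational conditions the opposite is true.

**Proposition 4.1:** *Let $T\subset N_{10}$ be a subspace such that $T\cap V$ lies in a hyperplane of $V$ defined over $\mathbf Q$. Then the union of the $W_{10}$-translates of $T\cap Q$ is nowhere dense in $Q$.*

**Proof:** Let $z\in V$ be a nonzero integral class orthogonal to $T\cap V$. There is a constant $b$ with $z\cdot D=b\,K\cdot D$ for all $D\in T$. So if $v-K$ lies in $w(T\cap Q)$, where $w\in W_{10}$, then $v\cdot wz=b$.

The quadratic form $y\mapsto 2(v\cdot y)^2-y^2$ is positive definite on $V$, uniformly for $v-K$ in a compact subset of $Q$. Its value at $wz$ is $2b^2-z^2$. Hence only finitely many of the integral classes $wz$ occur over a given compact subset. Each equation $v\cdot wz=b$ defines a closed nowhere dense subset of $Q$, and the result follows. ◇

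For example, the ray of $\sqrt{10}\,e_0-(e_1+\cdots+e_{10})$, which is nef by [O], and the ray of
$$9e_0-3(e_1+\cdots+e_5)-2(e_6+\cdots+e_9)-2\sqrt5\,e_{10},$$
which is nef by [LU], both meet $Q$. But both lie in rational hyperplanes, so Theorem 1.1 does not combine with these results to prove $(C_{10})$. The translates of the whole hyperplane section $m_9=m_{10}$ are nowhere dense in $Q$, whereas those of $m_9=\alpha m_{10}$ are dense for every positive irrational $\alpha$, however close to $1$.

## 5. Nagata's Inequality and the SHGH Conjecture

Let $\Sigma$ be the spherical cap of all $w\in\mathbf R^{10}$ with $\sum w_i^2=1$ and $\sum w_i>3$. All coordinates of such a $w$ are positive. Say that *Nagata's inequality holds with weights $w$* if
$$\deg C\ \ge\ \sum_i w_i\,{\rm mult}_{p_i}C$$
for every plane curve $C$. Equivalently, $D_w=e_0-\sum w_ie_i$ is nef.

The center of the cap gives the usual inequality. By Lemma 2.1, $(C_{10})$ says that the inequality holds throughout $\Sigma$.

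**Theorem 5.1:** *Let $a$ be a point of the rim of $\Sigma$ whose coordinates are linearly independent over the real algebraic numbers, as is the case for almost every point of the rim. Let $S\subset\Sigma\cup\{a\}$ be a circle through $a$. If Nagata's inequality holds with weights $w$ for all $w\in S\setminus\{a\}$ sufficiently near $a$, then $(C_{10})$ holds.*

**Proof:** The class $\xi=D_a$ is a generic null class of $V$. Let $b$ be a unit tangent vector to $S$ at $a$, and put $\eta=-\sum b_ie_i$. Then $\eta^2=-1$ and $\xi\cdot\eta=0$. Also $\eta\in V$, because $\sum w_i$ attains its minimum on $S$ at $a$.

The classes $D_w$ with $w\in S$ span a three-dimensional space $\Pi$ containing $\xi$ and $\eta$. Choose $B_0\in\Pi\cap Q$. By (1), $u(t)B_0$ lies in $\Pi\cap Q$. It is therefore a positive multiple of $D_{w(t)}$ for some $w(t)\in S\setminus\{a\}$, and (1) shows that $w(t)\to a$ as $t\to\infty$.

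Suppose that $(C_{10})$ fails. By Lemma 2.1, the set of $\Gamma g$ such that $gB_0$ is not nef is a nonempty open subset of $\Gamma\backslash G$. Let $\delta>0$ be its measure. By Proposition 3.2, $D_{w(t)}$ fails to be nef for a set of $t\ge0$ of lower density at least $\delta$. This contradicts the hypothesis. ◇

The number $\delta$ does not depend on $B_0$, since the measure on $\Gamma\backslash G$ is right invariant. So one counterexample to $(C_{10})$ would violate the weighted inequality along every such circle, with frequency bounded below independently of the circle.

We finish with a statement about linear systems. Let $F$ be an effective integral class on $X_n$. The $(-1)$-curves $E$ with $F\cdot E<0$ are finite in number. They are pairwise disjoint, since the sum of two $(-1)$-curves that meet is nef. Put
$$F'=F+\sum_E(F\cdot E)E,$$
the sum being over these curves. Then $h^0(F)=h^0(F')$, and the SHGH conjecture for $F$ asserts that $h^0(F)=\chi(F')$.

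**Theorem 5.2:** *Let $n\ge10$, and let $r_1,r_2,\ldots$ be rational numbers converging to a positive irrational number. Suppose that, for every $j$, the SHGH conjecture holds for all effective classes on $X_n$ with $m_9=r_jm_{10}$. Then $(C_n)$ holds.*

**Proof:** Suppose that $(C_n)$ fails, and let $\alpha=\lim r_j$. By Theorem 1.1(a) there are a null class $D$ with $m_9=\alpha m_{10}$ and an integral curve $C$, not a $(-1)$-curve, with $D\cdot C<0$.

For small $\varepsilon>0$, the class $D+\varepsilon e_0$ has positive square and still meets $C$ negatively. Approximate it by a rational class with $m_9=r_jm_{10}$ for some large $j$, and take a large multiple. By Riemann–Roch we obtain an effective integral class $F$ with $m_9=r_jm_{10}$ and $F\cdot C<0$.

Then $F'\cdot C\le F\cdot C<0$. So the Zariski decomposition $F'=P+N$ has $N\ne0$, and $P^2=(F')^2-N^2>(F')^2$. Since $(kF)'=kF'$, we get
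$$h^0(kF)-\chi\big((kF)'\big)=\tfrac12k^2\big(P^2-(F')^2\big)+o(k^2),$$
which is positive for large $k$. Thus $kF$ violates the SHGH conjecture, contrary to hypothesis. ◇
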